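# A universal modulatrix for the biorthogonal decomposition of modulated wave trains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Madon and Klinger showed that a two-dimensional system whose complexifications never vanish is a modulated monochromatic travelling wave. We pass to systems of infinite dimension, prove the non-vanishing instead of assuming it, and compute the modulation. For a wave train with geometrically decaying spectrum, modulated with any strength in space and time, all but finitely many pairs of the biorthogonal decomposition are modulated travelling waves. They converge to waves of constant amplitude sharing one explicit phase modulation, and the condition on the spectrum is sharp. For the analytic signal we determine the winding number of every mode under a monotonicity condition alone. An exact infinite-dimensional model of speed doubling follows.

**Keywords:** biorthogonal decomposition, drift waves, winding number, bifurcation.

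## 1. Introduction

Waves in extended systems are often extracted from data by the biorthogonal decomposition (BOD) [2], also called proper orthogonal decomposition. For a homogeneous periodic system it returns Fourier modes. Without this symmetry the modes are deformed [3,4], and it is not clear whether they are still waves.

Madon and Klinger [1] met this question in drift-wave experiments. They proved that a pair of modes is a complex modulation of a monochromatic travelling wave (MTW), provided two associated complex functions have no zeros. Their theorem concerns one pair at a time. It does not say when the hypothesis holds in a system with many modes, nor which winding numbers and modulations occur.

This paper answers these questions for modulated wave trains. The main result is that the BOD converts amplitude modulation into phase modulation by a universal law. If the harmonics decay like $e^{-\beta j}$, a term $\cos nx$ in the logarithm of the amplitude produces the phase $\coth(n\beta)\sin nx$ in space and $\sin nt/\sinh(n\beta)$ in time, in the limit of high order. The modulation need not be small.

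Section 2 recalls the observations and the BOD. Section 3 proves the main theorem. Section 4 identifies the waves at every order, and Section 5 describes their organization and proves a converse. Section 6 treats the speed doubling.

## 2. Observations and notation

The data of [1] come from a ring of 64 probes. In the most turbulent record the weights decay exponentially over a range of indices. In that range the spatial structures have well-defined winding numbers, while the temporal spectra are broad. A doubling of the phase speed precedes this state. These facts motivate what follows; no new data are used.

The position $x$ lies on the circle, and all measures are normalized. The BOD of a real system is the singular value decomposition
$$u(x,t)=\sum_{n\ge1}s_n\phi_n(x)\psi_n(t),\qquad s_1\ge s_2\ge\dots,$$
of the operator $U\psi=\int u(\cdot,t)\psi(t)\,dt$. The $s_n$ are the weights, the $\phi_n$ the topos and the $\psi_n$ the chronos. The $k$-th pair $u_k$ is the sum of the terms $2k-1$ and $2k$. Its complexifications are
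$$Z_k=s_{2k-1}\phi_{2k-1}+is_{2k}\phi_{2k},\qquad Y_k=s_{2k-1}\psi_{2k-1}+is_{2k}\psi_{2k}.$$
If neither vanishes, the theorem of [1] makes $u_k$ a **modulated MTW**. Its wave number is the winding number of $Z_k$, and its frequency is the mean rotation rate of $Y_k$.

We identify a periodic function $g$ with its Fourier coefficients $g_n$, and write $g_\pm$ for its parts of positive and negative frequency. The Wiener algebra $W$ has norm $\|g\|=\sum|g_n|$. It contains all $C^1$ functions, and convergence in $W$ implies uniform convergence. By the Wiener–Lévy theorem, a function $M\in W$ without zeros can be written $M=e^{imx}e^{g}$, where $g\in W$ and $m$ is the winding number.

## 3. Modulated wave trains

**Definition 1.** A modulatrix $(M,N)$ is **admissible** if $M,N\in W$ have no zeros and their winding numbers satisfy $m,m'\ge0$. The associated **modulated wave train** is
$$u(x,t)=2\,\mathrm{Re}\Big[M(x)\overline{N(t)}\sum_{j\ge1}f_je^{ij(x-t)}\Big],\tag{1}$$
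with $t$ also on the circle.

With a single harmonic, (1) is the modulated MTW of [1]. We write $f_j=\tau_je^{i\theta_j}$ with $\tau_j=|f_j|$.

**Definition 2.** The spectrum is **geometric** if all $f_j\ne0$ and $f_{j+1}/f_j\to\rho=e^{-\beta}$, with $0\le\rho<1$.

Examples are $j^\alpha\rho^j$ and $e^{-j^2}$. A complex limit can be made real by shifting $t$.

**Definition 3.** Let $a$ and $b$ be $\log|M|$ and $\log|N|$ with their means removed. Let $F,G\in W$ be the real functions of mean zero given, for $n\neq0$, by
$$iF_n=a_n\coth n\beta+\frac{b_n}{\sinh n\beta},\qquad iG_n=b_n\coth n\beta+\frac{a_n}{\sinh n\beta}.\tag{2}$$
For $\rho=0$, read $\coth n\beta=\operatorname{sign}n$ and $1/\sinh n\beta=0$. The **limit phases** are
$$\Phi=\arg M+F,\qquad\Psi=\arg N+G.$$

Put $\gamma=\exp\big(\int\log|M|+\int\log|N|\big)$. In the proofs of this section we move constants into $f$, so that both integrals vanish and $\gamma=1$. We set $w=|M|^2=e^{2a}$ and $w'=|N|^2=e^{2b}$.

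For functions of mean zero, define
$$Lp=Mp_++\overline Mp_-,\qquad L'q=Nq_++\overline Nq_-.$$
Let $D$ multiply the coefficients of indices $j>0$ and $-j$ by $f_j$ and $\bar f_j$. Then $U=LDL'^*$. Put $K=L^*L$ and $K'=L'^*L'$.

The entry $K_{jl}$ equals $w_{j-l}$ if $jl>0$. If $jl<0$, it is the coefficient of index $j-l$ of $M^2$ or $\overline M^2$. Hence $|K_{jl}|\le h_{j-l}$ for a summable sequence $h$, which we also take to dominate $(|w_n|)$.

**Lemma 1.** *$K$ and $K'$ are invertible on $\ell^1(\mathbb Z\setminus0)$ and on $\ell^2(\mathbb Z\setminus0)$.*

*Proof.* Extend $K$ by the identity on constants. The matrix $K-w$ is supported where $jl\le0$. Outside the square $|j|,|l|\le R$, such entries have $|j-l|>R$. So $K-w$ is within $2\sum_{|n|>R}h_n$ of a finite matrix, in both operator norms, and is compact. Multiplication by $w$ is invertible by Wiener's lemma. Thus $K$ is Fredholm of index zero.

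It remains to show that $Lp=0$ implies $p=0$, and we may take $p$ real. Write $M=e^{imx}e^g$. Choose $H\in W$ with no negative frequencies and $\mathrm{Im}\,H=\mathrm{Im}\,g$. Then $M$ is a positive multiple of $e^{imx}e^H$ at each point, so $\mathrm{Re}(e^{imx}e^Hp_+)=0$. Since $m\ge0$, the function in parentheses has only positive frequencies. It therefore vanishes. The same proof applies to $K'$. ∎

Next we solve the problem that will appear at high order. Put
$$P^0=e^{-a+iF},\qquad Q^0=e^{-b+iG},$$
so that $MP^0=e^{i\Phi}$ and $NQ^0=e^{i\Psi}$.

**Lemma 2.** *Let $P,Q\in W$ be not both zero.*

*(a) Let $\rho>0$ and $\sigma>0$, and suppose that*
$$\sigma P_n=\rho^n(w'Q)_n,\qquad\sigma Q_n=\rho^n(wP)_n\qquad(n\in\mathbb Z).\tag{3}$$
*Then $\sigma=\rho^l$ for an integer $l$, and $P=ce^{ilx}P^0$, $Q=ce^{ilt}Q^0$ for a constant $c$.*

*(b) Let $\rho=0$ and $\sigma\in[0,\infty]$. Suppose that $P_n=Q_n=0$ for $n>0$, that $(wP)_n=(w'Q)_n=0$ for $n<0$, and that*
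$$\sigma P_0=(w'Q)_0,\qquad\sigma Q_0=(wP)_0.$$
*For $\sigma=\infty$ the last line means $P_0=Q_0=0$. Then $\sigma=1$ and $(P,Q)=c(P^0,Q^0)$.*

*Proof.* (a) Let $\mathcal A$ be the set of pairs $(X,X')\in W\times W$ with $X'_n=\rho^nX_n$ for all $n$. By the convolution formula it is a closed unital subalgebra. We have
$$\rho^n(1+\coth n\beta)=\frac1{\sinh n\beta},\qquad\frac{\rho^n}{\sinh n\beta}=\coth n\beta-1.$$
By (2), the pairs $(a+iF,-b+iG)$ and $(b+iG,-a+iF)$ therefore lie in $\mathcal A$. Exponentiating their negatives gives
$$\big(1/(wP^0),\,1/Q^0\big)\in\mathcal A,\qquad\big(1/(w'Q^0),\,1/P^0\big)\in\mathcal A.$$
Equations (3) say that $(wP,\sigma Q)$ and $(w'Q,\sigma P)$ lie in $\mathcal A$. Multiplying, we find that $\tilde P=P/P^0$ and $\tilde Q=Q/Q^0$ satisfy
$$\sigma\tilde Q_n=\rho^n\tilde P_n,\qquad\sigma\tilde P_n=\rho^n\tilde Q_n.$$
A nonzero coefficient forces $\sigma=\rho^n$ and $\tilde P_n=\tilde Q_n$. This can happen for only one $n$.

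(b) Here $-a+iF$ has only negative frequencies and $a+iF$ only positive ones. The function $P/P^0=wP/(wP^0)$ then has neither positive nor negative frequencies. It is a constant $c$, and $P_0=(wP)_0=c$. Likewise $Q=c'Q^0$ and $Q_0=(w'Q)_0=c'$. The relations $\sigma c=c'$ and $\sigma c'=c$ give the claim. ∎

To count the weights we switch the modulation on gradually. Write $M=e^{imx}e^g$ and $N=e^{im't}e^{g'}$. For $0\le\lambda\le1$, let $U_\lambda$, $\Phi_\lambda$ and $\Psi_\lambda$ correspond to the modulatrix
$$M_\lambda=e^{imx}e^{\lambda g},\qquad N_\lambda=e^{im't}e^{\lambda g'}.$$

**Lemma 3.** *Assume the spectrum is geometric, and let $\lambda_\nu\to\lambda$. Let $(s,\phi,\psi)$, depending on $\nu$, be a positive weight of $U_{\lambda_\nu}$ with its topos and chronos, and suppose $s\to0$. Choose $k=k_\nu$ to minimize $|\log(s/\tau_k)|$. Then $s/\tau_k\to1$, and for suitable real $\delta_\nu$,*
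$$\phi=\sqrt2\cos(kx+\Phi_\lambda+\delta_\nu)+o(1),\qquad\psi=\sqrt2\cos(kt+\Psi_\lambda+\delta_\nu-\theta_k)+o(1)$$
*in $W$.*

*Proof.* It suffices to show that every subsequence has a further subsequence with these properties. The operators $L,L',K,K'$ are taken at $\lambda_\nu$. They converge in norm to their values at $\lambda$.

Put $p=s^{-1}DL'^*\psi$ and $q=s^{-1}D^*L^*\phi$. These are real elements of $W$, because $\sum\tau_j<\infty$. We have $\phi=Lp$, $\psi=L'q$ and
$$sp_j=f_j(K'q)_j,\qquad sq_j=\bar f_j(Kp)_j\qquad(j\ge1).\tag{4}$$
Divide $p$ and $q$ by $\mu=\|p\|+\|q\|$.

Fix $r\in(\rho,1)$. Then $\tau_l\le Cr^{l-j}\tau_j$ for $l\ge j$, where $C$ denotes constants independent of $\nu$ and $R$. Also $k\to\infty$, and for large $\nu$,
$$\sqrt{\tau_k\tau_{k+1}}\le s\le\sqrt{\tau_k\tau_{k-1}}.\tag{5}$$

*Concentration near $\pm k$.* By (4) and (5),
$$\sum_{|j|\ge k+R}(|p_j|+|q_j|)\le Cr^R,\qquad\sum_{0<|j|\le k-R}\big(|(Kp)_j|+|(K'q)_j|\big)\le Cr^R.$$
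Let $\chi_j$ equal $1$ for $|j|\le k-2R$ and $0$ for $|j|\ge k-R$, and be linear in between. Let $K_\lambda$ be the limit of $K$, with dominating sequence $h$. On $\ell^1$,
$$\|K_\lambda\chi-\chi K_\lambda\|\le\varepsilon(R):=\sum_nh_n\min(1,|n|/R),$$
and $\varepsilon(R)\to0$ as $R\to\infty$. Lemma 1 gives
$$\|\chi p\|\le\|K_\lambda^{-1}\|\big(Cr^R+\varepsilon(R)+o(1)\big),$$
and the same argument applies to $q$. Hence
$$\lim_{R\to\infty}\limsup_\nu\sum_{||j|-k|>2R}(|p_j|+|q_j|)=0.$$
Along a subsequence, therefore,
$$P^\nu=e^{-ikx}p_+\to P,\qquad Q^\nu=e^{i\theta_k}e^{-ikt}q_+\to Q$$
in $W$, with $\|P\|+\|Q\|=\frac12$. We may also assume $s/\tau_k\to\sigma\in[0,\infty]$.

*Passage to the limit.* Fix $n$. The contribution of $p_-$ to $(Kp)_{k+n}$ involves only coefficients of $\overline M_{\lambda_\nu}^{\,2}$ of index greater than $k+n$, so it tends to zero. With $w,w'$ taken at $\lambda$, it follows that
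$$(Kp)_{k+n}\to(wP)_n,\qquad e^{i\theta_k}(K'q)_{k+n}\to(w'Q)_n.$$
At $j=k+n$, equations (4) read
$$\frac s{\tau_k}P^\nu_n=\frac{f_{k+n}}{f_k}\,e^{i\theta_k}(K'q)_{k+n},\qquad\frac s{\tau_k}Q^\nu_n=\frac{\bar f_{k+n}}{\bar f_k}\,(Kp)_{k+n}.$$

If $\rho>0$ we obtain (3). By (5), $\rho^{1/2}\le\sigma\le\rho^{-1/2}$, so $l=0$ in Lemma 2(a).

If $\rho=0$, then (5) gives $\tau_{k+n}/s\to0$ for $n>0$ and $s/\tau_{k+n}\to0$ for $n<0$. We obtain the hypotheses of Lemma 2(b).

In both cases $\sigma=1$ and $(P,Q)=c(P^0,Q^0)$ with $c\neq0$. Consequently
$$\phi/\mu=2|c|\cos(kx+\Phi_\lambda+\arg c)+o(1),$$
$$\psi/\mu=2|c|\cos(kt+\Psi_\lambda+\arg c-\theta_k)+o(1).$$
Since $\phi$ has unit $L^2$ norm, the Riemann–Lebesgue lemma gives $2|c|\mu\to\sqrt2$. ∎

**Theorem 1.** *Let $u$ be a modulated wave train with admissible modulatrix and geometric spectrum. As $k\to\infty$, both $s_{2k-1}$ and $s_{2k}$ equal $\gamma\tau_k(1+o(1))$. For a suitable choice of the sign of $(\phi_{2k},\psi_{2k})$ and real constants $\delta_k$, we have uniformly in $x$ and $t$*
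$$Z_k(x)=\sqrt2\,\gamma\tau_k\big(e^{i(kx+\Phi(x)+\delta_k)}+o(1)\big),$$
$$Y_k(t)=\sqrt2\,\gamma\tau_k\big(e^{i(kt+\Psi(t)+\delta_k-\theta_k)}+o(1)\big),$$
$$u_k(x,t)=2\gamma\tau_k\big(\cos[k(x-t)+\theta_k+\Phi(x)-\Psi(t)]+o(1)\big).$$
*In particular, for all large $k$ the $k$-th pair is a modulated MTW with wave number $k+m$ and frequency $k+m'$.*

*Proof.* Put $\ell_k=\sqrt{\tau_k\tau_{k+1}}$. For large $k$, the logarithmic distance from $\ell_k$ to every $\tau_j$ is at least $\frac12\log(1/r)$. By Lemma 3 and the compactness of $[0,1]$, there is $k_0$ such that no $\ell_k$ with $k\ge k_0$ is a weight of any $U_\lambda$.

The weights depend continuously on $\lambda$, so the number of weights above $\ell_k$ is independent of $\lambda$. At $\lambda=0$ the operators $L$ and $L'$ are isometries, since $m,m'\ge0$. The weights are then the $\tau_j$, each taken twice, and the number in question is $2k$ for large $k$.

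At $\lambda=1$ we conclude that $s_{2k-1}$ and $s_{2k}$ lie in $(\ell_k,\ell_{k-1})$. Lemma 3 applies to both, with the same index $k$ and with phases $\delta_k$ and $\delta_k'$. Orthogonality of the two topos gives $\cos(\delta_k-\delta_k')\to0$. After changing the sign of $(\phi_{2k},\psi_{2k})$ if necessary, $\delta'_k=\delta_k-\pi/2+o(1)$ modulo $2\pi$. The three formulas follow. The winding numbers are those of $e^{i(kx+\Phi)}$ and $e^{i(kt+\Psi)}$. ∎

The closest earlier results we know are Parfenov's strong asymptotics for the singular values of imbedding operators of analytic and harmonic functions [5,6]. For $N=1$ and classical spectra such as $\rho^j$, the formula for the weights belongs to that theory. The new content of Theorem 1 is the uniform description of the modes themselves. It holds for every geometric spectrum and for independent complex modulations in space and time.

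Two ingredients are classical. For $\rho>0$, the functions $e^{a+iF}$ and $e^{-b+iG}$ are the boundary values of one zero-free holomorphic function on the annulus $\rho<|z|<1$. Such Szegő functions of an annulus occur in the study of minimal Blaschke products [7]. Taking limits of translated equations is the method of limit operators [8].

## 4. Identifying the waves at every order

Theorem 1 leaves out finitely many pairs, and exceptions do occur. Take $N=1$, $f_j>0$ and $M$ positive and even, and let $M^2$ concentrate equally near $0$ and $\pi$. The squared weights are the eigenvalues of
$$DKD=\int M(x)^2\,\kappa_x\otimes\kappa_x\,dx,\qquad\kappa_x(y)=2\sum_j\tau_j\cos j(y-x).$$
This operator preserves parity. It tends in norm to $\frac12(\kappa_0\otimes\kappa_0+\kappa_\pi\otimes\kappa_\pi)$, which has rank two and even range. So the first two topos are eventually both even. Then $Z_1$ either vanishes somewhere or has winding number zero.

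The exceptions disappear if we decompose a complex system,
$$\tilde u(x,t)=M(x)\sum_{j\ge1}v_j(t)e^{ijx}=\sum_ks_k\phi_k(x)\overline{\psi_k(t)}.\tag{6}$$
When all waves travel in one direction, $\tilde u$ is the analytic signal of $u=2\,\mathrm{Re}\,\tilde u$, up to conjugation and a factor. Its BOD is then the complex, or Hilbert, decomposition used in practice [9,10].

**Definition 4.** The covariance $\Gamma_{jl}=\int v_j\bar v_l\,dt$ is **decreasing** if $\sum_{j,l}|\Gamma_{jl}|<\infty$ and
$$\sum_{j,l\ge1}(\Gamma_{jl}-\Gamma_{j+1,l+1})\,\bar\eta_j\eta_l>0$$
for every nonzero bounded sequence $\eta$.

**Theorem 2.** *Let $\Gamma$ be decreasing, and let $M\in W$ have no zeros and any winding number $m$. Then all positive weights of (6) are simple. For every $k\ge1$, the topos $\phi_k$ has no zeros and has winding number $k+m$.*

*Proof.* In this proof $Lp=Mp$, acting on functions with positive frequencies. The topos are the eigenfunctions of $L\Gamma L^*$. This operator has infinite rank, since $\Gamma$ is positive definite and $L$ is injective. A topos of weight $s>0$ has the form $\phi=Mp$, where
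$$s^2p=\Gamma y,\qquad y_j=(wp)_j\quad(j\ge1),\qquad w=|M|^2.$$
As $y$ is bounded, $p\in W$. Hence $y\in\ell^1$.

Suppose $\phi$ has a zero. Rotations preserve Definition 4, so we may put the zero at $x=0$. Then $\sum_lp_l=0$. Define
$$z_j=\sum_l\operatorname{sign}(l-j)\,p_l.$$
Then $z_j=0$ for $j\le0$, $z_j\to0$ as $j\to\infty$, and $z_j-z_{j+1}=p_j+p_{j+1}$.

The matrix $\operatorname{sign}(l-j)$ is real and antisymmetric. It commutes with the Hermitian convolution by $w$. Therefore the absolutely convergent sum
$$I=\sum_{j\in\mathbb Z}z_j\overline{(wp)_j}=\sum_{j\ge1}z_j\bar y_j$$
is purely imaginary.

Now put $\eta_j=y_1+\dots+y_j$, a nonzero bounded sequence. Let $S$ be the forward shift, so that $y=\eta-S\eta$. Summation by parts gives
$$I=\sum_{j\ge1}(p_j+p_{j+1})\bar\eta_j=s^{-2}\langle\Gamma(\eta-S\eta),\,\eta+S\eta\rangle.$$
Hence
$$s^2\,\mathrm{Re}\,I=\langle\Gamma\eta,\eta\rangle-\langle\Gamma S\eta,S\eta\rangle>0,$$
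a contradiction. So no topos has a zero. An eigenspace of dimension two would contain a topos vanishing at $0$, so the weights are simple.

Finally, deform $M$ to $e^{imx}$ through $M_\lambda$, and deform $\Gamma$ linearly to $\operatorname{diag}(2^{-j})$. The hypotheses hold throughout. By simplicity, the $k$-th topos can be chosen continuous in $L^2$ along the deformation. It is then continuous in $W$, because $\phi=s^{-2}L\Gamma L^*\phi$. Its winding number is therefore constant, and at the end of the deformation the topos is $e^{i(k+m)x}$. ∎

Three classes of covariances are decreasing.

1. Uncorrelated $v_j$ with strictly decreasing summable variances. Power laws are included, and the time dependence is otherwise arbitrary.
2. The train $v_j=\rho^j\overline{N(t)}e^{-ijt}$, with $0<\rho<1$ and $N\in W$ without zeros. Here $\Gamma_{j+1,l+1}=\rho^2\Gamma_{jl}$. Exchanging $x$ and $t$ shows that every chronos $\psi_k$ is also free of zeros and has winding number $k+m'$.
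3. Sums of finitely many mutually uncorrelated fields with decreasing covariances.

The scheme of this proof (no zeros, then simplicity, then deformation) comes from the oscillation theory of restriction operators, begun by Fisher and Micchelli [11] and developed in [12,13]. For diagonal $\Gamma$, the count of zeros is close to the weighted Adamyan–Arov–Krein theorems [14,15], and we claim no novelty for it. Theorem 2 adds a criterion for general, non-diagonal covariances. It also gives the conclusion that [1] requires, namely the absence of zeros on the circle itself.

## 5. Organization of the modulated waves

**Definition 5.** A **turbulent train** is a system
$$u(x,t)=2\,\mathrm{Re}\Big[M(x)\sum_{j\ge1}\tau_je^{ijx}\overline{\zeta_j(t)}\Big],$$
where $(M,1)$ is admissible and the functions $\zeta_j$ and $\bar\zeta_j$ together form an orthonormal system.

Averages may be taken over time or over an ensemble. This covers dispersive waves with distinct positive frequencies, and homogeneous random fields with zero spatial mean.

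The map $e^{ijt}\mapsto\zeta_j$, $e^{-ijt}\mapsto\bar\zeta_j$ is an isometry. So the weights and topos are those of (1) with $N=1$, and for a geometric spectrum Theorem 1 describes them. The chronos satisfy, in mean square,
$$\psi_{2k-1}+i\psi_{2k}=\sqrt2\,e^{i\delta_k}\sum_{n>-k}(e^{iG})_n\,\zeta_{k+n}+o(1).$$
The spatial structures thus approach circles, whatever the time dependence, while each chronos mixes neighbouring amplitudes. This is consistent with the coexistence of spatial order and temporal disorder reported in [1].

If $M>0$, the local variance of $u$ is proportional to $M^2$. The variance profile and the slope of $\log s_n$ then determine the limiting wave fronts through (2), with no adjustable parameter.

For example, $M=e^{\alpha\cos x}$ gives $\Phi=\alpha\coth\beta\,\sin x$. The coefficient of index $k+n$ in the normalized $Z_k$ is then asymptotic in modulus to $|J_n(\alpha\coth\beta)|$, where $J_n$ is the Bessel function. At a zero of $J_0$, a pair of winding number $k$ has asymptotically no component at wave number $k$. Fourier peaks are therefore not a safe guide to winding numbers.

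We now show that a common modulatrix is characteristic of geometric spectra.

**Theorem 3.** *Consider a turbulent train with $\tau_j>0$ non-increasing and square summable. Assume that the Fourier coefficient $a_1$ of $\log|M|$ is nonzero. The following are equivalent.*

*(i) The ratio $\tau_{k+1}/\tau_k$ converges to a limit smaller than $1$.*

*(ii) There are $\Omega\in L^2$, nonzero almost everywhere, topos $\phi^{(k)}$ of positive weight, and reals $\delta_k$ such that*
$$\phi^{(k)}-\mathrm{Re}\big(e^{i(kx+\delta_k)}\Omega\big)\to0\quad\text{in }L^2.$$

*Proof.* Theorem 1 shows that (i) implies (ii).

Assume (ii), and put $P=\Omega/M$. With the operators of Section 3, write $\phi^{(k)}=Lp$ and let $s$ be its weight. Then $s^2p_j=\tau_j^2(Kp)_j$. By Lemma 1, $L$ is bounded below, so $p-\mathrm{Re}(e^{i(kx+\delta_k)}P)\to0$ in $L^2$. For fixed $n$ it follows that
$$2e^{-i\delta_k}p_{k+n}\to P_n,\qquad2e^{-i\delta_k}(Kp)_{k+n}\to(wP)_n.$$
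Let $E$ be the set of $n$ for which these two limits are not both zero. For $n\in E$,
$$\tau_{k+n}^2/s^2\to r_n:=P_n/(wP)_n\in[0,\infty],$$
and $r_n$ is non-increasing in $n$. The set $E_0=\{n\in E:0<r_n<\infty\}$ is not empty, because $\int w|P|^2>0$.

Suppose $E_0$ has at least two elements. The integers $d$ for which $\tau_{k+d}/\tau_k$ has a finite positive limit form a group $d_0\mathbb Z$. It contains all differences of elements of $E_0$, so $d_0\ge1$. By monotonicity $\tau_{k+1}/\tau_k$ is bounded away from zero, and hence $E=E_0$. Thus $P$ and $wP$ have their frequencies in a single class modulo $d_0$, and $w=wP/P$ has period $2\pi/d_0$. Since $a_1\ne0$, we get $d_0=1$, so the ratio converges. If its limit were $1$, all $r_n$ would be equal and $w$ would be constant, which is excluded.

Suppose instead that $E_0=\{n_0\}$. Then $P_n=0$ for $n>n_0$ and $(wP)_n=0$ for $n<n_0$. The argument of Lemma 2(b) gives $P=ce^{in_0x}e^{-a+iF}$, with $c\neq0$ and $F$ taken at $\rho=0$. Hence $P_{n_0-1}=-2c\,a_{-1}\ne0$. So $r_{n_0-1}=\infty$, and $\tau_{k+1}/\tau_k\to0$. ∎

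## 6. A model for the speed doubling

The model of [1] joins two separately constructed structures. One of them has spatial complexification $(1-\epsilon)e^{2ix}+(1+\epsilon)e^{ix}$. We apply the corresponding modulation to a whole train:
$$u_\epsilon(x,t)=2\,\mathrm{Re}\Big[M_\epsilon(x)\sum_{j\ge1}\rho^je^{ij(x-\omega t)}\Big],\qquad M_\epsilon=(1+\epsilon)+(1-\epsilon)e^{ix}.$$
Here $0<\rho<1$ and $|\epsilon|\le1$, and time runs over one period $2\pi/\omega$.

**Theorem 4.** *For $\epsilon\ne0$, every positive weight of the real BOD of $u_\epsilon$ has multiplicity exactly two. For every $k\ge1$, the $k$-th pair is a modulated MTW of frequency $k\omega$. Its wave number is $k+1$ for $\epsilon<0$ and $k$ for $\epsilon>0$. In particular, the speed of the leading wave doubles at $\epsilon=0$, where every topos vanishes at $x=\pi$.*

*Proof.* The winding number of $M_\epsilon$ is $1$ for $\epsilon<0$ and $0$ for $\epsilon>0$. Apply Theorem 2 to the expression in brackets, which belongs to the second class of Section 4.

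Since $M_\epsilon$ has no negative frequencies, the complex topos have only positive frequencies. The same holds for the chronos. So the functions $\sqrt2\,\mathrm{Re}\,\phi_k$ and $\sqrt2\,\mathrm{Im}\,\phi_k$ form an orthonormal system, and likewise for the $\psi_k$. Therefore
$$u_\epsilon=\sum_k2s_k\,(\mathrm{Re}\,\phi_k\,\mathrm{Re}\,\psi_k+\mathrm{Im}\,\phi_k\,\mathrm{Im}\,\psi_k)$$
is the real BOD. Its complexifications are $\sqrt2s_k\phi_k$ and $\sqrt2s_k\psi_k$, whose winding numbers are given by Theorem 2. Finally, $u_0(\pi,t)=0$ for all $t$. ∎

Theorem 1 adds that the weights of the $k$-th pair are asymptotic to $(1+|\epsilon|)\rho^k$. It also gives the limit phase. With $\kappa=(1-|\epsilon|)/(1+|\epsilon|)$,
$$\Phi(x)=mx+\sum_{n\ge1}\frac{(-1)^{n+1}\kappa^n}{n}\,(\coth n\beta+\operatorname{sign}\epsilon)\sin nx.$$
These limiting wave fronts stay smooth as $\epsilon\uparrow0$. As $\epsilon\downarrow0$ they develop a phase jump at $x=\pi$.

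In [1], the leading wave before the bifurcation has (wave number, frequency) equal to $(2,22)$, and the second has wave number $3$. After it, the values $(1,25)$, $(2,44)$ and $(3,63)$ are found. With $\omega=22$ the model gives $(2,22)$ and $(3,44)$ before, and $(1,22)$, $(2,44)$ and $(3,66)$ after. A single defect thus accounts for both structures modelled in [1].

The model does not reproduce the observed exchange of the two leading energies, nor the wave number of the third wave before the bifurcation. By Theorem 2, no zero-free modulation of a decreasing field can make complex weights cross.

## 7. Summary and conclusions

The modulation theorem of [1] has been extended from one pair to the BOD of an infinite-dimensional wave train, with its non-vanishing hypothesis proved. For geometric spectra, the pairs converge to waves of constant amplitude with the common phase modulation (2). Under the assumptions of Theorem 3, no other spectrum gives a common modulatrix. For the analytic signal, a decreasing covariance fixes the winding number of every mode. The speed doubling occurs exactly in a model where all winding numbers drop by one at a single defect.

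Theorem 1 gives no rate of convergence and assumes non-negative winding numbers. The models are kinematic and are not derived from the plasma equations. Comparing (2) with probe data remains to be done.
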